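\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand\Z{\mathbb{Z}}
\newcommand\F{\mathbb{F}}
\newcommand\rk{\medskip\noindent{\sc Remark.} }
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title[MOLS with holes of every size]{Mutually orthogonal latin squares with holes of every possible size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
If $t$ mutually orthogonal incomplete latin squares of order $n$ share a hole of order $m<n$, then $n \ge (t+1)m$. We prove that this inequality is also sufficient as soon as $n \ge (t+1)^C$, where $C$ is an absolute constant. Earlier results for general $t$ required a larger ratio $n/m$ and left the threshold on $n$ unspecified. Here the ratio is best possible, and the threshold is best possible apart from the value of $C$.
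\end{abstract}

\maketitle
\hrule

\section{Introduction}

A \emph{latin square} of \emph{order} $n$ is an $n \times n$ array in which each symbol of $[n]:=\{1,\dots,n\}$ occurs once per row and once per column. Two such squares are \emph{orthogonal} if their superposition displays all $n^2$ ordered pairs of symbols. We write $N(n)$ for the largest number of mutually orthogonal latin squares (MOLS) of order $n$. Refining work of Chowla, Erd\H{o}s and Straus \cite{CES} and of Wilson \cite{WilsonMOLS}, Beth \cite{Beth} proved that $N(n) \ge n^{1/14.8}$ for all large $n$. Thus $t$ MOLS exist for every order beyond a fixed power of $t+1$.

Our subject is the corresponding statement for squares with a hole. Fix an $m$-subset $M$ of $[n]$. An \emph{incomplete latin square} with \emph{hole} $M$ has the cells of $M \times M$ empty and all other cells filled from $[n]$, so that no symbol is repeated in a row or column, and the rows and columns indexed by $M$ avoid the symbols of $M$. Two of these are orthogonal if their superposition displays every pair in $[n]^2 \setminus M^2$. We write $t$-IMOLS$(n;m)$ for a set of $t$ pairwise orthogonal such squares. Shown below, in superimposed form, are 2-IMOLS$(6;2)$ taken from \cite{BdVD}.
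\begin{center}
\begin{tabular}{|cccccc|}
\hline
 & & 33 & 45 & 56 & 64 \\
 & & 44 & 36 & 65 & 53 \\
63 & 35 & 52 & 14 & 41 & 26 \\
46 & 54 & 61 & 23 & 32 & 15 \\
34 & 66 & 25 & 51 & 13 & 42 \\
55 & 43 & 16 & 62 & 24 & 31 \\
\hline
\end{tabular}
\end{center}
The hole in this example is as large as it can be. Indeed, Horton \cite{Horton} observed that $t$-IMOLS$(n;m)$ with $m<n$ can exist only when
\begin{equation}
\label{ineq}
n \ge (t+1)m.
\end{equation}

The converse has been studied for several small values of $t$. It is classical for $t=1$. It holds apart from small cases for $t=2$ and $t=3$, by \cite{HZ,AD}, and it holds for $t=6$ when $m \ge 781$, by \cite{CZ}. For general $t$, Dukes and van Bommel \cite{DvB} constructed $t$-IMOLS$(n;m)$ for all large $n,m$ with $n \ge 8(t+1)^2m$, by gluing idempotent MOLS along the blocks of an incomplete pairwise balanced design. Dukes and Lamken \cite{DL} later proved the conjecture of \cite{DvB} on such designs. Their theorem lowers the requirement to
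$$n > (q-1+\epsilon)m \quad \text{and} \quad n \ge n_0(t,\epsilon),$$
where $q$ is the least prime power exceeding $t+1$ and $\epsilon>0$ is arbitrary. This appears to be the best general result to date. The gluing method cannot reach (\ref{ineq}) in general, since to do so it would need $t$ idempotent MOLS of order $t+2$, and hence a projective plane of that order.

Our main result is that (\ref{ineq}) itself is sufficient, and that $n$ need only be polynomially large in $t$.

\begin{thm}
\label{main}
There is an absolute constant $C$ with the following property. If $t \ge 1$, $n \ge (t+1)^C$ and $0 \le m < n$, then there exist $t$-IMOLS$(n;m)$ if and only if $n \ge (t+1)m$.
\end{thm}

For fixed $t$, the decomposition theorems in \cite{BKLOT,Keevash} might offer another route to the sufficiency of (\ref{ineq}) for large $n$, although we know of no such derivation, and those theorems supply no polynomial threshold. Our proof is constructive. Its only deep inputs are Beth's bound and Linnik's theorem on the least prime in an arithmetic progression.

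As in \cite{DLL,DvB}, we first find examples in every congruence class and then apply a recursion. Section 2 collects the background. In Section 3 we build designs with $n=(t+1)m+1$ over a small field, and in Section 4 we solve a version of the problem in which designs may be subtracted as well as added. These two ingredients are combined in Section 5. The recursion is carried out in Section 6.

\section{Background on transversal designs}

Throughout, $t$ is a positive integer and $k:=t+2$. All of our graphs are $k$-partite, with parts called \emph{groups} and indexed by $[k]$. A \emph{block} is a clique on $k$ vertices, and a \emph{parallel class} is a set of blocks partitioning the vertices. A \emph{short block} is a clique on $k-1$ vertices, and a \emph{holey class of type $i$} is a set of short blocks partitioning the vertices outside group $i$.

Let $K_k(u)$ be the complete $k$-partite graph with groups of size $u$. A \emph{transversal design} TD$(k,u)$ is a decomposition of (the edges of) $K_k(u)$ into blocks. It is \emph{resolvable} if its blocks fall into $u$ parallel classes. A TD$(k,u)$ is equivalent to $t$ MOLS of order $u$, and a resolvable one to $t+1$ MOLS of order $u$; see \cite{Handbook}. Since $k \ge 3$, Beth's bound has the following consequence.

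\begin{thm}[Beth, \cite{Beth}]
\label{beth}
There is an absolute constant $c_1 \ge 2$ such that a resolvable TD$(k,x)$ exists for every integer $x \ge k^{c_1}$.
\end{thm}

Let $G(u,m)$ be obtained from $K_k(u+m)$ by marking $m$ \emph{hole} vertices in each group and deleting all edges between hole vertices. The unmarked vertices are \emph{ordinary}. Reading each filled cell as a $k$-tuple (row, column, and $t$ symbols), we see that $t$-IMOLS$(u+m;m)$ are equivalent to a decomposition of $G(u,m)$ into blocks.

It is often convenient to suppress the hole vertices. An \emph{$m$-scheme} on a graph is a decomposition into blocks and short blocks, in which the short blocks are partitioned into $m$ holey classes of each of the $k$ types. The case $u=tm$ of the next lemma is Stinson's equivalence \cite{Stinson} between extremal incomplete transversal designs and frames.

\begin{lemma}
\label{scheme}
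Let $u \ge 1$. The graph $G(u,m)$ decomposes into blocks if and only if $K_k(u)$ has an $m$-scheme. In any such scheme, each vertex lies in exactly $u-tm$ blocks.
\end{lemma}

\begin{proof}
A block of $G(u,m)$ has at most one hole vertex. When a hole vertex in group $i$ is deleted, the blocks through it become a holey class of type $i$. This step is reversible, which proves the first claim. A vertex in group $j$ of $K_k(u)$ sends $u$ edges to another group $l$. Each holey class of type $i \notin \{j,l\}$ covers one of them, and the other holey classes cover none. The remaining $u-tm$ edges lie in blocks.
\end{proof}

In particular $u \ge tm$, which is (\ref{ineq}). Let us call a positive integer $u$ \emph{universal} if $K_k(u)$ has an $m$-scheme for every integer $m$ with $0 \le m \le u/t$. Our task is to show that every integer beyond a fixed power of $k$ is universal.

We use two standard constructions. The first is a product.

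\begin{lemma}
\label{product}
Suppose there exists a resolvable TD$(k,x)$, and $K_k(u)$ has an $m_c$-scheme for each $c=1,\dots,x$. Then $K_k(ux)$ has an $(m_1+\dots+m_x)$-scheme.
\end{lemma}

\begin{proof}
Replace each vertex of the transversal design by $u$ vertices, so that each block becomes a copy of $K_k(u)$. The copies arising from the $c$th parallel class partition the vertex set. Placing an $m_c$-scheme on each of them therefore produces $m_c$ holey classes of each type in $K_k(ux)$.
\end{proof}

For the second, choose $u'$ ordinary vertices and $m'$ hole vertices from each group of $G(u+u',m+m')$, and delete the edges of the copy of $G(u',m')$ which they induce. If the remaining graph decomposes into blocks, we say that $(u,m)$ \emph{borders} $(u',m')$. In that case, any decomposition of $G(u',m')$ extends to one of $G(u+u',m+m')$. Note that $(u,m)$ borders $(0,0)$ precisely when $G(u,m)$ decomposes. The following is a form of Wilson's construction \cite{WilsonMOLS}; see also \cite{BvR}.

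\begin{lemma}
\label{wilson}
Suppose there exists a resolvable TD$(k,x)$, and $(u,m)$ borders $(u_c,m_c)$ for each $c=1,\dots,x$. Then $(xu,xm)$ borders $(\sum_c u_c, \sum_c m_c)$.
\end{lemma}

\begin{proof}
Inflate each vertex of the transversal design to $u$ ordinary vertices and $m$ hole vertices. For each $c$, adjoin a new set $W_c$ having $u_c$ ordinary vertices and $m_c$ hole vertices in each group. On each inflated block of the $c$th parallel class, together with $W_c$, place the assumed decomposition with the deleted edges on $W_c$.

Consider two vertices in different groups, not both hole vertices. If both arise by inflation, they lie over exactly one common block. If one arises by inflation and the other is in $W_c$, the former lies over exactly one block of the $c$th class. In these cases the pair is covered once. If both vertices are new, the pair is not covered.
\end{proof}

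\section{Incomplete designs from a finite field}

We begin with a direct construction. It belongs to the method of quasi-difference matrices, and its extreme case has the same parameters as the designs obtained from Wilson's $V$-vectors; see \cite{WilsonFew,Handbook}. Those vectors are usually found by computer, or by character sum estimates in fields of size exponential in $t$. We instead use the classical fact that the direction of a chord of a circle is determined by the sum of the angles at its ends. This works in fields of size about $t^2$.

\begin{prop}
\label{circle}
Let $q \ge k$ be a prime power, and let $s$ be an integer with $0 \le st \le q+1$. The graph obtained from $K_k(q^2)$ by deleting the edges of a parallel class has an $s(q-1)$-scheme.
\end{prop}

\begin{proof}
Take $[k] \times \F_{q^2}$ as the vertex set, with $(j,z)$ adjacent to $(l,z')$ when $j \ne l$ and $z \ne z'$. Let $\gamma$ generate $\F_{q^2}^*$ and put $\theta:=\gamma^{1-q}$, an element of order $q+1$. The map $z \mapsto z^{q-1}$ sends $\F_{q^2}^*$ onto $\langle \theta \rangle$ with kernel $\F_q^*$, and $-1 \in \langle \theta \rangle$. So the cosets of $\F_q^*$ are the sets
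$$E_a:=\{z : z^{q-1} = -\theta^{-a}\}, \qquad a \in \Z/(q+1)\Z.$$
Since $(\theta^e-\theta^f)^q=\theta^{-e}-\theta^{-f}=-\theta^{-e-f}(\theta^e-\theta^f)$, we have
\begin{equation}
\label{chord}
\gamma^a(\theta^e-\theta^f) \in E_{a+e+f} \quad \text{whenever } e \not\equiv f \pmod{q+1}.
\end{equation}
Given $J \subseteq [k]$, an integer $a$, and exponents $(e_j: j \in J)$ which are distinct modulo $q+1$, form the family of cliques
\begin{equation}
\label{family}
\{(j,\, z+\lambda \gamma^a \theta^{e_j}) : j \in J\}, \qquad z \in \F_{q^2},\ \lambda \in \F_q^*.
\end{equation}
For each of the $q-1$ values of $\lambda$, these cliques partition the groups indexed by $J$. By (\ref{chord}), for distinct $j,l \in J$, the family covers exactly the edges between groups $j$ and $l$ whose difference lies in $E_{a+e_j+e_l}$, once each.

We use the following families (\ref{family}).
\begin{itemize}
\item
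For each $b \in \{0,\dots,s-1\}$ and $i \in [k]$, take $J=[k] \setminus \{i\}$ and $a=bt+i-1$, with $e_j=j-1$ for $j<i$ and $e_j=j$ for $j>i$.
\item
For each $a$ with $st \le a \le q$, take $J=[k]$ and $e_j=j$.
\end{itemize}
The exponents in each family are distinct elements of $\{0,\dots,k\}$, and so are distinct modulo $q+1$. The first kind of family gives $s(q-1)$ holey classes of each type, and the second kind consists of blocks.

Fix two groups $j \ne l$. In a family of the first kind with $i \notin \{j,l\}$, we have
$$a+e_j+e_l = j+l+bt+\bigl|\{i' \in [k] \setminus \{j,l\} : i'<i\}\bigr|.$$
As $i$ runs over $[k] \setminus \{j,l\}$, the last term runs over $0,\dots,t-1$. So these families account for the cosets $E_{j+l+r}$ with $0 \le r<st$. Those of the second kind account for $st \le r \le q$. Every nonzero difference is thus covered exactly once.
\end{proof}

\rk
If $t \mid q+1$, we may take $st=q+1$ and restore the parallel class. This gives $t$-IMOLS$((t+1)m+1;m)$ with $m=(q^2-1)/t$. For instance, we obtain 4-IMOLS$(61;12)$ and 5-IMOLS$(97;16)$.

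\medskip
Next we locate many copies of the above graph inside one transversal design. Put $v:=q^2$ and $X:=\F_v^3$, and fix distinct $\omega_1,\dots,\omega_k \in \F_v$. For $\xi \in X$, let $T_\xi$ be the parallel class on $[k] \times X$ with blocks
$$\{(j,\eta+\omega_j\xi): j \in [k]\}, \qquad \eta \in X.$$
Between groups $j$ and $l$, it covers the edges of difference $(\omega_j-\omega_l)\xi$. Hence the classes $T_\xi$ form a resolvable TD$(k,v^3)$. A \emph{tile} is a subset of $X$ obtained by removing one point from an affine line.

\begin{lemma}
\label{tile}
Let $S$ be a tile and $0 \le st \le q+1$. The graph on $[k] \times X$ formed by the classes $T_\xi$, $\xi \in S$, has an $s(q-1)$-scheme. If $st=q+1$, this scheme consists of short blocks only.
\end{lemma}

\begin{proof}
Write $S=\{\xi_0+\lambda\delta: \lambda \in \F_v^*\}$. Translating group $j$ by $-\omega_j\xi_0$ for each $j$, we may assume $\xi_0=0$. Two vertices in different groups are then adjacent exactly when their difference is a nonzero multiple of $\delta$. So the graph is a disjoint union of copies of the graph in Proposition~\ref{circle}, one for each coset of $\F_v\delta$. Apply that construction to each copy.
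\end{proof}

We also need sets which can be tiled after adding any one of $v$ given points.

\begin{lemma}
\label{partition}
The space $X$ can be partitioned into single points $\xi_1,\dots,\xi_v$, sets $X_1,\dots,X_{v-1}$, and $2v+1$ tiles, in such a way that $X_\beta \cup \{\xi_\alpha\}$ is a disjoint union of $v$ tiles for all $\alpha$ and $\beta$.
\end{lemma}

\begin{proof}
Let $\xi_1,\dots,\xi_v$ be the points of the line $\ell=\{(x,0,0):x \in \F_v\}$. The $v+1$ planes containing $\ell$ partition $X \setminus \ell$. For $b \in \F_v^*$, let $\Pi_b$ be the plane containing $\ell$ and the point $\eta_b:=(0,1,b)$. We take the $v-1$ sets $\Pi_b \setminus (\ell \cup \{\eta_b\})$ as the $X_\beta$. The points $\eta_b$ form one tile. In each of the two remaining planes, the lines in a direction other than that of $\ell$ cut the complement of $\ell$ into $v$ tiles.

Now fix $b$ and $\alpha$, and consider the $v$ lines of $\Pi_b$ in the direction $\eta_b-\xi_\alpha$. One of them contains both $\eta_b$ and $\xi_\alpha$; remove $\eta_b$ from it. From each of the others, remove its unique point on $\ell$. The resulting tiles partition $(\Pi_b \setminus (\ell \cup \{\eta_b\})) \cup \{\xi_\alpha\}$.
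\end{proof}

\section{Signed combinations of designs}

In this section we fix an integer $g \ge k^{c_1}$, so that in particular $g \ge 2k$, and work in $K_k(g)$. By Theorem~\ref{beth}, there is a resolvable TD$(k,g)$. Let $T$ be its set of blocks and let $P$ be one of its parallel classes. Deleting a block from a TD$(k,g+1)$ gives a decomposition of $G(g,1)$, and hence a 1-scheme on $K_k(g)$. Let $F$ be the set of blocks of this scheme (the short blocks are not included).

A \emph{copy} of a set of blocks is its image under permutations of the individual groups. A \emph{pattern} is a copy of $T$ or of $F$. We identify blocks with elements of $[g]^k$, and sets of blocks with their formal sums. Our goal is the following identity.

\begin{prop}
\label{signed}
Let $q \ge g^9$ and $d$ be integers with $0 \le d \le tq$ and $d \equiv g \pmod{t}$, and put $v=q^2$. There exist patterns $A_1,\dots,A_v$ and $B_1,\dots,B_{v-1}$ such that
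\begin{equation}
\label{identity}
A_1+\dots+A_v = dP+B_1+\dots+B_{v-1},
\end{equation}
and such that $B_1+\dots+B_{v-1}$ is a sum of parallel classes.
\end{prop}

The argument uses alternating sums of the kind introduced for integral designs by Graver and Jurkat \cite{GJ} and Wilson \cite{WilsonSigned}. We must take care that the number of terms is polynomial.

For an integer combination of blocks $Z=\sum_y Z_y\, y$, put $\|Z\|:=\sum_y |Z_y|$. The \emph{degree} of a vertex in $Z$ is the sum of $Z_y$ over all blocks $y$ containing it, and $Z$ is \emph{null} if all degrees vanish. Every vertex has degree $1$ in $P$, degree $g$ in $T$, and degree $g-t$ in $F$.

By a \emph{swap} we mean a transposition of two vertices in the same group. If $\rho,\sigma,\tau$ are swaps in different groups, each moving the block $y$, we call
$$(1-\sigma)(1-\tau)y \quad \text{and} \quad (1-\rho)(1-\sigma)(1-\tau)y$$
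a \emph{quad} and a \emph{cube}, respectively. These expressions vanish if one of the swaps involved fixes $y$. Any two quads on the same pair of groups are copies of each other, and likewise for cubes on the same triple of groups.

\begin{lemma}
\label{null}
Every null combination $Z$ is a sum of at most $k^2\|Z\|/2$ quads.
\end{lemma}

\begin{proof}
Let $o=(1,\dots,1)$. Given a block $y$, let $\sigma_j$ exchange $1$ and $y_j$ in group $j$, where $\sigma_j$ is the identity if $y_j=1$. Put $y^{(j)}:=\sigma_1\cdots\sigma_{j-1}o$. Telescoping gives $y=o+\sum_j(\sigma_j-1)y^{(j)}$ and $y^{(j)}=o+\sum_{i<j}(\sigma_i-1)y^{(i)}$. Therefore
$$y=o+\sum_j (\sigma_j-1)o+\sum_{i<j}(1-\sigma_i)(1-\sigma_j)y^{(i)}.$$
Multiply by $Z_y$ and sum over $y$. The first term contributes zero, as $\sum_y Z_y$ is the sum of the degrees in one group. So does the second, as the total weight of the blocks with a given value of $y_j$ is a degree. Each term in the last sum is zero or a quad, and the negative of a quad is again a quad.
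\end{proof}

\begin{lemma}
\label{quad}
Every quad can be written
\begin{enumerate}
\item[(a)] as $P_1+P_2-P_3-P_4$, where the $P_i$ are parallel classes; and
\item[(b)] as a sum of at most $4k$ differences of two patterns.
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to treat one quad on each pair of groups $i,j$.

(a) Take distinct blocks $y,y',y''$ of $P$. Let $\sigma$ swap $y_i$ with $y'_i$, and let $\tau$ swap $y_j$ with $y''_j$. The only block of $P$ moved by both is $y$, so $(1-\sigma)(1-\tau)P$ is a quad.

(b) We first show that each cube is a sum of four differences of patterns. On any three groups, $T$ induces a latin square $L$. Take a cell $(a,b)$ with symbol $c$, another row $a'$, and a column $b' \ne b$ with $L_{a'b'} \ne c$. As $g \ge 5$, some symbol $c'$ is absent from the four cells $\{a,a'\} \times \{b,b'\}$. Exactly one block of $T$ is then moved by all three of the swaps $(a\,a')$, $(b\,b')$, $(c\,c')$. Applying the corresponding three operators to $T$ gives a cube, written as an alternating sum of eight copies of $T$. Taking copies yields all cubes.

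Now, the edges between groups $i$ and $j$ which are not covered by $F$ form a $t$-regular bipartite graph $\Delta$. Choose an edge $ab$ of $\Delta$, with $a$ in group $i$. Since $g>2t$, we can choose $b'$ in group $j$ not adjacent to $a$ in $\Delta$, and then $a'$ in group $i$ adjacent to neither $b$ nor $b'$. Put $\sigma=(a\,a')$, $\tau=(b\,b')$ and $D=(1-\sigma)(1-\tau)$. Exactly three blocks of $F$ are moved by both swaps, namely the blocks $y^1,y^2,y^3$ containing $ab'$, $a'b$, $a'b'$, respectively. Using $D\sigma=D\tau=-D$, we get
$$D\tau y^2 = D(y^3-\sigma y^1)-DF.$$
The left side is a quad, and $DF$ is a sum of two differences of patterns. The blocks $y^3$ and $\sigma y^1$ both contain $a'b'$. Changing one into the other a coordinate at a time shows that $D(y^3-\sigma y^1)$ is a sum of at most $k-2$ cubes. We have used at most $4(k-2)+2$ differences in all.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{signed}]
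Put $h:=(g-d)/t$, an integer with $|h| \le q$. The combination $Z:=dP-T-h(F-T)$ is null, and
$$\|Z\| \le dg+g^2+2qg^2 \le 4g^2q.$$
By Lemmas~\ref{null} and \ref{quad}(b), $dP-T=h(F-T)+Z$ is a sum of $s$ differences of patterns, where $s \le q+8k^3g^2q \le 9k^3g^2q$. This gives an identity $A=dP+B$, where $A$ is a sum of $s+1$ patterns and $B$ is a sum of $s$ patterns.

We next enlarge $B$ to a sum of parallel classes. All vertices have the same degree $r$ in $B$, and $\|rP\|=\|B\| \le sg^2$. So $B-rP$ is null, and is a sum of at most $k^2g^2s$ quads. By Lemma~\ref{quad}(a), there are at most $2k^2g^2s$ parallel classes whose addition to $B$ produces a sum of parallel classes. Each of them is a class in a resolution of some copy of $T$. Add these copies of $T$ to both $A$ and $B$. Now $B$ is a sum of parallel classes, and the number of patterns in it is at most
$$3k^2g^2s \le 27k^5g^4q < g^9q \le v,$$
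where we used $g \ge 2k$. Finally, add $T$ to both sides repeatedly until $B$ has exactly $v-1$ terms.
\end{proof}

\section{Incomplete designs with every hole size}

We now turn the identity (\ref{identity}) into genuine designs. Passing from a signed solution to a true one by inflating with a vector space is an idea going back to Wilson \cite{WilsonIII}. In our setting, Lemma~\ref{partition} allows the dimension to be three, regardless of $k$.

\begin{thm}
\label{universal}
Let $g \ge k^{c_1}$ be an integer, and let $q \ge g^9$ be a prime power with $q \equiv -1 \pmod{t}$. Then $gq^6$ is universal.
\end{thm}

\begin{proof}
We keep the notation of Sections 3 and 4, and put $u:=gq^6=gv^3$. Take each group of $K_k(u)$ to be $[g] \times X$.

Suppose a pattern $D_\xi$ is chosen for each $\xi \in X$. Each pattern is the set of blocks of a 0-scheme or a 1-scheme on $K_k(g)$. Apply the construction of Lemma~\ref{product}, using the scheme of $D_\xi$ on every block of the class $T_\xi$. The result is an $m_0$-scheme on $K_k(u)$, where $m_0$ is the number of $\xi$ for which $D_\xi$ is a copy of $F$. This already gives an $m$-scheme for every $m \le v^3$.

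The blocks of this scheme fall into \emph{bundles} $y \times T_\xi$, one for each $\xi \in X$ and $y \in D_\xi$. Here $y \times T_\xi$ consists of the blocks whose first coordinates form $y$ and whose second coordinates form a block of $T_\xi$. It partitions the set $y \times X$ of vertices lying over $y$. If $S$ is a tile and $y \in D_\xi$ for all $\xi \in S$, we call the union of the bundles $y \times T_\xi$, $\xi \in S$, a \emph{stack} over $y$. The edges of a stack form a graph on $y \times X$ to which Lemma~\ref{tile} applies.

Now suppose $v^3<m \le u/t$. Let $d$ be the least nonnegative residue of $u-tm$ modulo $t(q-1)$. Since $v \equiv 1 \pmod t$, we have $d \equiv g \pmod t$. Take the patterns from Proposition~\ref{signed} and the partition from Lemma~\ref{partition}, and choose
$$D_\xi:=\begin{cases}
A_\alpha & \text{if } \xi=\xi_\alpha,\\
B_\beta & \text{if } \xi \in X_\beta,\\
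T & \text{if $\xi$ is in one of the $2v+1$ tiles.}
\end{cases}$$

We gather the bundles into disjoint stacks. Fix $y \in [g]^k$. By (\ref{identity}), the number of $\alpha$ with $y \in A_\alpha$ exceeds the number of $\beta$ with $y \in B_\beta$ by $d$ if $y \in P$, and equals it otherwise. Match each such $\beta$ to a different such $\alpha$. For each matched pair, the bundles $y \times T_\xi$ with $\xi \in X_\beta \cup \{\xi_\alpha\}$ form $v$ stacks, by Lemma~\ref{partition}. If $y \in T$, the $2v+1$ tiles give $2v+1$ further stacks over $y$. When this has been done for all $y$, there remain exactly $d$ bundles over each block of $P$, and no others. So every vertex of $K_k(u)$ is in exactly $d$ blocks outside the stacks.

The blocks $y$ underlying the stacks, counted with multiplicity, sum to
$$v(B_1+\dots+B_{v-1})+(2v+1)T.$$
This is a sum of parallel classes, say $r$ of them. The stacks therefore fall into $r$ families, such that the sets $y \times X$ in each family partition the vertices of $K_k(u)$. Choose integers $s_1,\dots,s_r$ between $0$ and $(q+1)/t$, and replace every stack in the $i$th family by the $s_i(q-1)$-scheme of Lemma~\ref{tile}. The $i$th family then supplies $s_i(q-1)$ new holey classes of each type. We obtain an $m'$-scheme on $K_k(u)$ with
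$$m'=m_0+(q-1)(s_1+\dots+s_r).$$

When every $s_i$ equals $(q+1)/t$, only the blocks outside the stacks survive. By Lemma~\ref{scheme}, the largest value of $m'$ is therefore $m_1:=(u-d)/t$. It follows that $m'$ can be any integer in $[m_0,m_1]$ congruent to $m_1$ modulo $q-1$. By the choice of $d$, the difference $m_1-m$ is a nonnegative multiple of $q-1$. Also $m>v^3 \ge m_0$. So we can arrange that $m'=m$.
\end{proof}

To see that these universal integers are well distributed, we use the following.

\begin{thm}[Linnik, \cite{Linnik}]
\label{linnik}
There is an absolute constant $L$ such that, for coprime integers $a$ and $Q \ge 2$, some prime $p \le Q^L$ satisfies $p \equiv a \pmod{Q}$.
\end{thm}

\begin{prop}
\label{dense}
There is an absolute constant $c_2$ such that, for every integer $Q \ge 1$ and real $Y \ge (kQ)^{c_2}$, each congruence class modulo $Q$ contains a universal integer in $[Y,2Y]$.
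\end{prop}

\begin{proof}
Take a prime $p \equiv -1 \pmod{2tQ}$ with $p \le (2tQ)^L$. Put $H:=Qk^{c_1}$ and $H':=2Hp^{12}$. For a suitable absolute constant $c_2$, our hypothesis gives $Y \ge (H')^{55}$. Let $q=p^e$, where $e$ is the largest odd positive integer with $p^{6e} \le Y/H$. Then $q \equiv -1 \pmod{tQ}$ and
$$H \le Y/q^6 < Hp^{12}.$$
The interval $[Y/q^6,2Y/q^6]$ has length at least $Q$, so it contains an integer $g$ in the desired class. We have $k^{c_1} \le g<H'$ and $q^6>Y/H' \ge (H')^{54}$, whence $q \ge g^9$. By Theorem~\ref{universal}, $gq^6$ is universal. It lies in $[Y,2Y]$ and is congruent to $g$ modulo $Q$.
\end{proof}

\section{Proof of the main result and discussion}

It remains to fill the gaps between the integers of Proposition~\ref{dense}. We first prepare ingredients for Lemma~\ref{wilson}.

\begin{lemma}
\label{ingredients}
There is an absolute constant $c_3$ for which the following holds. There exist multiples $R,R',U$ of $t$ in $[8t,k^{c_3}]$, with $R' \equiv t \pmod{R}$, such that for every integer $\mu$ with $0 \le \mu \le U/t$, the pair $(U,\mu)$ borders each of
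\begin{equation}
\label{list}
(0,0), \qquad (1,0), \qquad (S,m') \quad \text{for } S \in \{R,R'\} \text{ and } 0 \le m' \le S/t.
\end{equation}
\end{lemma}

\begin{proof}
Apply Proposition~\ref{dense} three times to find, in turn, universal integers
$$R \equiv 0 \pmod{t}, \qquad R' \equiv t \pmod{R}, \qquad U+1 \equiv 1 \pmod{RR'},$$
with $R,R' \ge 8t$ and $U \ge RR'k^{c_1}$. At each step, the modulus and the required lower bound are at most an absolute power of $k$. So the integer found can also be taken to be at most an absolute power of $k$.

Let $S \in \{R,R'\}$, and write $\mu$ as a sum of $U/S$ integers between $0$ and $S/t$. Since $S$ is universal, Theorem~\ref{beth} and Lemma~\ref{product} give a $\mu$-scheme on $K_k(U)$. Thus $(U,\mu)$ borders $(0,0)$.

Next, repeat this product with a resolvable TD$(k,U/S+1)$, using an $m'$-scheme on the additional parallel class. We get a decomposition of $G(U+S,\mu+m')$. Any one inflated block of the additional class, together with the hole vertices arising from that class, carries a decomposition of $G(S,m')$. Removing it shows that $(U,\mu)$ borders $(S,m')$.

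Finally, $K_k(U+1)$ has a $\mu$-scheme, and this scheme contains a block because $U+1-t\mu>0$. Removing the block shows that $(U,\mu)$ borders $(1,0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Necessity follows from Lemma~\ref{scheme}. For sufficiency, put $u:=n-m$, so that $m \le u/t$ and $u \ge n/2$. Take $R,R',U$ from Lemma~\ref{ingredients}. These are at most $k^{c_3}$, and $k \le (t+1)^2$. So a large enough absolute constant $C$ ensures that
\begin{equation}
\label{large}
\frac{u}{2U} \ge \max\{(kU)^{c_2},\ k^{c_1},\ 2(RR'+t)\}.
\end{equation}
By Proposition~\ref{dense}, there is a universal integer $w \equiv u \pmod{U}$ with $tu/U \le w \le 2tu/U$. Write $u=xU+w$. Since $U \ge 4t$, we have $u/(2U) \le x \le u/U$, and hence
\begin{equation}
\label{w-range}
tx \le w \le 4tx.
\end{equation}

Put $\mu:=\min\{\lfloor m/x \rfloor,U/t\}$ and $m^*:=m-x\mu \ge 0$. We claim that $m^* \le w/t$. If $\mu=\lfloor m/x \rfloor$, then $m^*<x \le w/t$ by (\ref{w-range}). If $\mu=U/t$, then $m^* \le (u-xU)/t=w/t$. As $w$ is universal, it follows that $G(w,m^*)$ decomposes into blocks.

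We now express $(w,m^*)$ as a sum of $x$ pairs from (\ref{list}). Write the least nonnegative residue of $w$ modulo $R$ as $a't+b$, where $0 \le b<t$ and $0 \le a'<R$. Since $R' \equiv t \pmod R$, we have
$$w=aR+a'R'+b$$
for some integer $a$, and $a \ge 0$ because $w \ge x \ge RR'+t$. Moreover $a \le w/R \le x/2$ by (\ref{w-range}), and $a'+b \le x/2$ by (\ref{large}). Since $m^* \le \lfloor w/t \rfloor = aR/t+a'R'/t$, we can write $m^*$ as a sum of $a$ integers in $[0,R/t]$ and $a'$ integers in $[0,R'/t]$. This gives $a$ pairs with first entry $R$ and $a'$ pairs with first entry $R'$. We complete the list with $b$ pairs $(1,0)$ and $x-a-a'-b$ pairs $(0,0)$.

A resolvable TD$(k,x)$ exists by (\ref{large}) and Theorem~\ref{beth}. So, by Lemma~\ref{wilson}, $(xU,x\mu)$ borders $(w,m^*)$. Filling in $G(w,m^*)$ gives a decomposition of $G(u,m)$, that is, $t$-IMOLS$(n;m)$.
\end{proof}

We record three consequences, with $C$ as in Theorem~\ref{main}. Let $N(n;m)$ denote the largest $t$ for which $t$-IMOLS$(n;m)$ exist.

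\begin{cor}
\leavevmode
\begin{enumerate}
\item[(a)] If $n^{1-1/C} \le m \le n/2$, then $N(n;m)=\lfloor n/m \rfloor-1$.
\item[(b)] Let $n \ge (t+1)^C$ and $m<n$. A given set of $t$ MOLS of order $m$ occurs as aligned subsquares of $t$ MOLS of order $n$ if and only if $n \ge (t+1)m$.
\item[(c)] Let $u \ge (t+1)^C$. There is a frame with block size $t+1$ and type $u^{t+2}$, that is, a decomposition of $K_k(u)$ into holey classes, whenever $t \mid u$.
\end{enumerate}
\end{cor}

\begin{proof}
For (a), take $t+1=\lfloor n/m \rfloor \le n^{1/C}$. For (b), fill or empty the hole. For (c), take $m=u/t$ and apply Lemma~\ref{scheme}.
\end{proof}

Some lower bound on $n$ is unavoidable in Theorem~\ref{main}. For example, $t$-IMOLS$(t+1;1)$ amount to a projective plane of order $t+1$, which the Bruck--Ryser theorem \cite{BR} rules out for infinitely many $t$. So a power of $t$ is the right form for the threshold. We have not determined the best exponent, and the value of $C$ given by our proof is very large. Finding the best one is tied to the growth of $N(n)$ itself, since the case $m=1$ of the theorem implies $N(n) \ge n^{1/C}-2$.

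Finally, our argument bypasses incomplete pairwise balanced designs, and so it does not remove the $\epsilon$ from the theorems of \cite{DLL,DL} on those objects. It would be interesting to know whether, for a single block size, there is a counterpart of Theorem~\ref{main} with a polynomial threshold.

\begin{thebibliography}{99}

\bibitem{AD}
R.J.R.~Abel and B.~Du, The existence of three idempotent IMOLS. \emph{Discrete Math.} 262 (2003), 1--16.

\bibitem{BdVD}
M.~Bailey, C.~del Valle and P.J.~Dukes, A lower bound on HMOLS with equal sized holes. arXiv:2008.08788.

\bibitem{BKLOT}
B.~Barber, D.~K\"uhn, A.~Lo, D.~Osthus and A.~Taylor, Clique decompositions of multipartite graphs and completion of Latin squares. \emph{J. Combin. Theory Ser. A} 151 (2017), 146--201.

\bibitem{Beth}
T.~Beth, Eine Bemerkung zur Absch\"atzung der Anzahl orthogonaler lateinischer Quadrate mittels Siebverfahren. \emph{Abh. Math. Sem. Univ. Hamburg} 53 (1983), 284--288.

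\bibitem{BvR}
A.E.~Brouwer and G.H.J.~van Rees, More mutually orthogonal Latin squares. \emph{Discrete Math.} 39 (1982), 263--281.

\bibitem{BR}
R.H.~Bruck and H.J.~Ryser, The nonexistence of certain finite projective planes. \emph{Canad. J. Math.} 1 (1949), 88--93.

\bibitem{CES}
S.~Chowla, P.~Erd\H{o}s and E.G.~Straus, On the maximal number of pairwise orthogonal Latin squares of a given order. \emph{Canad. J. Math.} 12 (1960), 204--208.

\bibitem{Handbook}
C.J.~Colbourn and J.H.~Dinitz, eds., \emph{Handbook of Combinatorial Designs}, 2nd edition, CRC Press, 2006.

\bibitem{CZ}
C.J.~Colbourn and L.~Zhu, Existence of six incomplete MOLS. \emph{Australas. J. Combin.} 12 (1995), 175--191.

\bibitem{DL}
P.J.~Dukes and E.R.~Lamken, Constructions and uses of incomplete pairwise balanced designs. \emph{Des. Codes Cryptogr.} 87 (2019); arXiv:1809.07866.

\bibitem{DLL}
P.J.~Dukes, E.R.~Lamken and A.C.H.~Ling, An existence theory for incomplete designs. \emph{Canad. Math. Bull.} 59 (2016), 287--302.

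\bibitem{DvB}
P.J.~Dukes and C.M.~van Bommel, Mutually orthogonal latin squares with large holes. \emph{J. Statist. Plann. Inference} 159 (2015); arXiv:1410.6743.

\bibitem{GJ}
J.E.~Graver and W.B.~Jurkat, The module structure of integral designs. \emph{J. Combin. Theory Ser. A} 15 (1973), 75--90.

\bibitem{HZ}
K.~Heinrich and L.~Zhu, Existence of orthogonal Latin squares with aligned subsquares. \emph{Discrete Math.} 59 (1986), 69--78.

\bibitem{Horton}
J.D.~Horton, Sub-latin squares and incomplete orthogonal arrays. \emph{J. Combin. Theory Ser. A} 16 (1974), 23--33.

\bibitem{Keevash}
P.~Keevash, The existence of designs II. arXiv:1802.05900.

\bibitem{Linnik}
Yu.V.~Linnik, On the least prime in an arithmetic progression I, II. \emph{Mat. Sbornik N.S.} 15(57) (1944), 139--178 and 347--368.

\bibitem{Stinson}
D.R.~Stinson, The equivalence of certain incomplete transversal designs and frames. \emph{Ars Combin.} 22 (1986), 81--87.

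\bibitem{WilsonSigned}
R.M.~Wilson, The necessary conditions for $t$-designs are sufficient for something. \emph{Utilitas Math.} 4 (1973), 207--215.

\bibitem{WilsonMOLS}
R.M.~Wilson, Concerning the number of mutually orthogonal Latin squares. \emph{Discrete Math.} 9 (1974), 181--198.

\bibitem{WilsonFew}
R.M.~Wilson, A few more squares. \emph{Congr. Numer.} 10 (1974), 675--680.

\bibitem{WilsonIII}
R.M.~Wilson, An existence theory for pairwise balanced designs III: Proof of the existence conjectures. \emph{J. Combin. Theory Ser. A} 18 (1975), 71--79.

\end{thebibliography}

\end{document}
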